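\documentclass{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent \textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\hE}{\hat{\mathbb{E}}}
\newcommand{\e}{\mathbf{e}}

\begin{document}

\title{Irregular Drifts and the Zvonkin--Veretennikov Problem with $G$-Brownian Motion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quotation}
\textbf{Abstract. }We study the equation $dX=b(X)dt+dB$ with a bounded drift and a nondegenerate $G$-Brownian motion. It is well posed if the $L^{d}$ modulus of continuity of $b$ satisfies Osgood's condition. As soon as $G$ is nonlinear this is sharp: every concave modulus which violates the condition admits a drift for which there are at least two solutions and no quasi-continuous one. Hence the Zvonkin--Veretennikov theorem fails under arbitrarily small volatility uncertainty. We also show that $\alpha$-H\"{o}lder drifts and adapted $\beta$-H\"{o}lder volatilities always give pathwise uniqueness if and only if $\alpha+2\beta\geq1$.
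\end{quotation}

\section{Introduction}

A $G$-Brownian motion $B$ may be viewed as a continuous martingale in $\R^{d}$ whose volatility is only known to lie in a given set of matrices. Differential equations driven by $B$ were solved by Peng \cite{Peng} and Gao \cite{Gao} for Lipschitz coefficients, and by Bai and Lin \cite{BL} under conditions of Osgood type. For instance, the equation
\begin{equation}
X_{t}=x+\int_{0}^{t}b(X_{s})ds+B_{t},\qquad0\leq t\leq T,\label{sde}
\end{equation}
has a unique solution if $|b(x)-b(y)|\leq\rho(|x-y|)$ for a concave modulus $\rho$ with
\begin{equation}
\int_{0}^{1}\frac{dr}{\rho(r)}=\infty.\label{osgood}
\end{equation}
This condition makes no use of the noise. For a classical Brownian motion, Zvonkin \cite{Zv} and Veretennikov \cite{Ve} proved that it is enough for $b$ to be bounded and measurable. Does their theorem hold for a nondegenerate $G$-Brownian motion? To our knowledge this has remained open even for $d=1$ and a H\"{o}lder drift. The difficulty is that Zvonkin's change of variables depends on the volatility, and here all adapted volatilities have to be treated at once.

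The same question arises under a single probability, when $B$ is replaced by $\int a_{s}^{1/2}dW_{s}$ with $a$ adapted and nondegenerate. Flandoli, Gubinelli and Priola \cite{FGP} observed that a random drift of the form $b(x-W_{t})$ can destroy uniqueness. The positive results for random coefficients of Duboscq and R\'{e}veillac \cite{DR} and Zhao \cite{Zhao} assume Malliavin differentiability. We know of no earlier counterexample in which the drift is deterministic and only the volatility is random.

We answer both questions. The drift is bounded throughout.

\begin{enumerate}
\item Equation (\ref{sde}) is well posed if the modulus of continuity of $b$ in $L_{loc}^{d}$ satisfies (\ref{osgood}). This allows discontinuous drifts (Theorem \ref{t-pos}).

\item If $G$ is nonlinear and $\rho$ violates (\ref{osgood}), there is a drift with uniform modulus $\rho$ for which (\ref{sde}) has, from every initial point, at least two solutions and no quasi-continuous solution. So (\ref{osgood}) is the exact condition on the $L^{p}$ modulus for every $p\in[d,\infty]$ (Theorem \ref{t-main}).

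\item Pathwise uniqueness holds for all $\alpha$-H\"{o}lder drifts and all adapted nondegenerate volatilities with $\beta$-H\"{o}lder paths if and only if $\alpha+2\beta\geq1$. No Malliavin differentiability is needed (Theorem \ref{t-holder}).
\end{enumerate}

We use a space of processes introduced by Li and Peng \cite{LP}. They dropped quasi-continuity from the $G$-calculus by working under each measure with uniform constants. This made stopping times available, and with them It\^{o}'s formula for functions with unbounded derivatives. The solutions in our counterexample exist in their space $M_{\ast}^{2}(0,T)$ but not in the usual space $M_{G}^{2}(0,T)$, and we separate them by applying the classical It\^{o} formula, up to stopping times, to a function which is of class $C^{2}$ only off the diagonal.

Other ideas are also borrowed. Estimates of the distance between two solutions through integral norms of the coefficients go back to Crippa and De Lellis \cite{CD}; see \cite{CJ} for stochastic equations, \cite{LL} for mixed Osgood--Sobolev conditions and \cite{HWZ} for Krylov's estimate under $G$-expectation. Our correctors are of the kind used in homogenization and in the It\^{o}--Tanaka trick of \cite{FGP}. Hess-Childs and Rowan \cite{HR} also separate trajectories in successive stages which accumulate at time zero. They fix the law of the noise and design a time-dependent planar drift, of negative regularity in the Brownian case. We fix an autonomous scalar drift and design the volatility. Freezing a random volatility on a short time interval is the device of Fournier and Printems \cite{FP}.

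The plan is the following. Section 2 contains the setting. Section 3 treats drifts with an Osgood modulus in $L^{d}$. In Section 4 we construct a volatility which drives solutions apart. The two sharp criteria are proved in Section 5, apart from one lemma left to the appendix.

\section{Basic settings}

We refer to \cite{Peng,DHP,LP} for the theory of $G$-expectation. Fix $T>0$. Let $\Omega$ be the space of continuous paths from $[0,T]$ to $\R^{d}$ which start at $0$, with canonical process $B$ and natural filtration $(\mathcal{F}_{t})$. Let $\Gamma$ be a nonempty compact convex set of positive definite symmetric $d\times d$ matrices, and put
\[
G(A)=\tfrac{1}{2}\max_{\gamma\in\Gamma}\gamma:A,\qquad\text{where }\gamma:A=\operatorname{tr}(\gamma A).
\]
Then $G$ is nonlinear exactly when $\Gamma$ has more than one point.

\begin{definition}
A $\Gamma$-martingale is a continuous martingale $M$, on some filtered probability space with the usual conditions, such that $M_{0}=0$ and $d\langle M\rangle_{t}=a_{t}dt$ with $a_{t}\in\Gamma$. We denote by $\mathcal{P}$ the set of laws of $\Gamma$-martingales, and put
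\[
\hE[\xi]=\sup_{P\in\mathcal{P}}E_{P}[\xi],\qquad\hat{c}(A)=\sup_{P\in\mathcal{P}}P(A).
\]
\end{definition}

By \cite{DHP,DNS}, $\hE$ is the $G$-expectation and $B$ is a $G$-Brownian motion. Under each $P\in\mathcal{P}$, $B$ is a $\Gamma$-martingale in its augmented filtration. A property holds quasi-surely (q.s.) if it holds $P$-a.s.\ for all $P\in\mathcal{P}$. The space $\mathbb{L}_{G}^{p}$ is the completion of $C_{b}(\Omega)$ for the norm $\hE[|\xi|^{p}]^{1/p}$. Its elements are quasi-continuous, and it contains $B_{t}$. The space $M_{\ast}^{2}(0,T)$ of \cite{LP} is the completion of the bounded adapted step processes for the norm $\hE[\int_{0}^{T}|\eta_{t}|^{2}dt]^{1/2}$. Allowing only steps which are continuous on $\Omega$ gives the smaller space $M_{G}^{2}(0,T)$.

\begin{definition}
Let $b:\R^{d}\rightarrow\R^{d}$ be bounded and Borel. A solution of (\ref{sde}) is a continuous $(\mathcal{F}_{t})$-adapted process which satisfies (\ref{sde}) q.s. It is called quasi-continuous if $X_{t}\in\mathbb{L}_{G}^{2}$ for all $t$. Solutions which agree q.s.\ are identified.
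\end{definition}

\begin{remark}
Since $X-B$ is bounded and uniformly Lipschitz in time, discretization in time shows that every solution belongs to $M_{\ast}^{2}(0,T)$, and every quasi-continuous solution to $M_{G}^{2}(0,T)$. Conversely, a solution in $M_{G}^{2}(0,T)$ is quasi-continuous, because $X_{t}$ is the limit in norm of $h^{-1}\int_{t-h}^{t}X_{s}ds\in\mathbb{L}_{G}^{2}$.
\end{remark}

We write $O_{R}$ for the open ball of radius $R$ centred at $0$.

\begin{definition}
A modulus is a continuous, concave, nondecreasing function $\rho$ on $[0,\infty)$ with $\rho(0)=0$ and $\rho>0$ elsewhere. For $1\leq p\leq\infty$, the class $\mathcal{D}_{p}(\rho)$ consists of the bounded Borel maps $b:\R^{d}\rightarrow\R^{d}$ such that, for each $R$, there is a constant $C_{R}$ with
\[
\Vert b(\cdot+u)-b\Vert_{L^{p}(O_{R})}\leq C_{R}\,\rho(|u|),\qquad u\in\R^{d}.
\]
\end{definition}

Clearly $\mathcal{D}_{p}(\rho)\subset\mathcal{D}_{d}(\rho)$ for $p\geq d$. We will use Krylov's estimate in its form with a random clock; see \cite[Section 2.2]{Kr} and \cite{Kr2}.

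\begin{proposition}
\label{krylov}Let $M$ be a $\Gamma$-martingale and $X_{t}=x+\int_{0}^{t}v_{s}ds+M_{t}$, with $v$ progressive and $|v|\leq K$. Let $\tau\leq T$ be a stopping time such that $X_{t}\in O_{R}$ for $t<\tau$. Let $\theta_{t}=\int_{0}^{t}\dot{\theta}_{s}ds$, with $\dot{\theta}$ nonnegative, bounded and progressive. Then, for every Borel function $f\geq0$,
\[
E\int_{0}^{\tau}\dot{\theta}_{t}^{1/(d+1)}f(\theta_{t},X_{t})dt\leq C\Vert f\Vert_{L^{d+1}([0,\infty)\times O_{R})}.
\]
The constant $C$ depends only on $d,\Gamma,K,R,T$, and not on $\theta$.
\end{proposition}

\section{Drifts with an Osgood modulus in $L^{d}$}

We enclose the distance between two approximate solutions in an increasing envelope. The Osgood integral of the envelope then serves as the clock in Proposition \ref{krylov}.

\begin{lemma}
\label{l-stab}Let $b\in\mathcal{D}_{d}(\rho)$ with $|b|\leq K$, and let $M$ be a $\Gamma$-martingale. For $i=1,2$ let $X_{t}^{i}=x^{i}+\int_{0}^{t}v_{s}^{i}ds+M_{t}$, with $v^{i}$ progressive and $|v^{i}|\leq K$. Let $\tau\leq T$ be a stopping time such that $X_{t}^{1},X_{t}^{2}\in O_{R}$ for $t<\tau$, and put
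\[
J=|x^{1}-x^{2}|+\sum_{i=1}^{2}\int_{0}^{\tau}|v_{t}^{i}-b(X_{t}^{i})|dt.
\]
Then, for $0<2\delta<\lambda$,
\[
P\Big(\sup_{t\leq\tau}|X_{t}^{1}-X_{t}^{2}|\geq\lambda\Big)\leq\frac{E[J]}{\delta}+C\Big(\int_{2\delta}^{\lambda}\frac{dr}{\rho(r)}\Big)^{-d/(d+1)},
\]
where $C$ depends only on $d,\Gamma,K,R,T$ and $C_{R}$.
\end{lemma}

\begin{proof}
For $r>0$ let
\[
h(r,x)=\frac{1}{|O_{r}|}\int_{O_{2r}}|b(x+u)-b(x)|du.
\]
Averaging the inequality $|b(x)-b(y)|\leq|b(x)-b(w)|+|b(w)-b(y)|$ over $w\in x+O_{r}$ gives
\begin{equation}
|b(x)-b(y)|\leq h(r,x)+h(r,y)\qquad\text{whenever }|x-y|\leq r.\label{point}
\end{equation}
By Minkowski's inequality and $\rho(2r)\leq2\rho(r)$,
\begin{equation}
\Vert h(r,\cdot)\Vert_{L^{d}(O_{R})}\leq2^{d+1}C_{R}\,\rho(r).\label{hnorm}
\end{equation}
The function $h$ is bounded, and it is Lipschitz in $r\in[2\delta,\infty)$ uniformly in $x$. Hence the equation
\[
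r_{t}=2\delta+\int_{0}^{t}\big[h(r_{s},X_{s}^{1})+h(r_{s},X_{s}^{2})\big]ds
\]
has a unique solution, which is adapted and nondecreasing.

On the event $\{J\leq\delta\}$ we have $|X_{t}^{1}-X_{t}^{2}|<r_{t}$ for all $t\leq\tau$. Indeed, this holds at $t=0$, and at a first time of equality (\ref{point}) would give $|X_{t}^{1}-X_{t}^{2}|\leq J+r_{t}-2\delta<r_{t}$. Since $P(J>\delta)\leq E[J]/\delta$, it remains to bound $P(r_{\tau}\geq\lambda)$.

Put $\psi(r)=\int_{2\delta}^{r}du/\rho(u)$, $S=\psi(\lambda)$ and $\theta_{t}=\psi(r_{t})$. Define
\[
f(\psi(r),x)=\Big(\frac{h(r,x)}{\rho(r)}\Big)^{d/(d+1)}\quad\text{for }2\delta\leq r<\lambda,
\]
and $f(s,x)=0$ for $s\geq S$. By (\ref{hnorm}), the norm of $f$ in $L^{d+1}([0,\infty)\times O_{R})$ is at most $CS^{1/(d+1)}$. The derivative $\dot{\theta}_{t}=[h(r_{t},X_{t}^{1})+h(r_{t},X_{t}^{2})]/\rho(r_{t})$ is bounded. Since $u\mapsto u^{d/(d+1)}$ is subadditive,
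\[
\dot{\theta}_{t}\mathbf{I}_{\{\theta_{t}<S\}}\leq\dot{\theta}_{t}^{1/(d+1)}\big[f(\theta_{t},X_{t}^{1})+f(\theta_{t},X_{t}^{2})\big].
\]
Integrate up to $\tau$ and apply Proposition \ref{krylov} to $X^{1}$ and to $X^{2}$. We obtain $E[\theta_{\tau}\wedge S]\leq CS^{1/(d+1)}$. Thus $P(r_{\tau}\geq\lambda)=P(\theta_{\tau}\geq S)\leq CS^{-d/(d+1)}$.
\end{proof}

\begin{theorem}
\label{t-pos}Let $\rho$ satisfy (\ref{osgood}) and let $b\in\mathcal{D}_{d}(\rho)$. For every $x$, equation (\ref{sde}) has a unique solution $X^{x}$. It is quasi-continuous, and
\[
\lim_{y\rightarrow x}\hE\big[\sup_{t\leq T}|X_{t}^{y}-X_{t}^{x}|^{2}\big]=0.
\]
\end{theorem}

\begin{proof}
Let $|b|\leq K$ and $\tau_{R}=\inf\{t:|x|+1+KT+|B_{t}|\geq R\}\wedge T$. By Doob's inequality, $\hat{c}(\tau_{R}<T)\rightarrow0$ as $R\rightarrow\infty$. If $X$ and $X^{\prime}$ are solutions from $x$ and $y$, where $|x-y|\leq1$, Lemma \ref{l-stab} applied under each $P\in\mathcal{P}$ gives
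\begin{equation}
\hat{c}\Big(\sup_{t\leq T}|X_{t}-X_{t}^{\prime}|\geq\lambda\Big)\leq\hat{c}(\tau_{R}<T)+\frac{\hE[J]}{\delta}+C\Big(\int_{2\delta}^{\lambda}\frac{dr}{\rho(r)}\Big)^{-d/(d+1)}\label{cap}
\end{equation}
with $J=|x-y|$. Take $y=x$, or let $y\rightarrow x$. Then let $\delta\rightarrow0$, and finally $R\rightarrow\infty$. Since $|X-X^{\prime}|\leq1+2KT$, this proves uniqueness and continuity in $x$.

For existence, let $b_{n}$ be mollifications of $b$. They are Lipschitz, bounded by $K$, and converge to $b$ in the norm $\Vert\cdot\Vert$ of $L^{d+1}(O_{R})$ for each $R$. Let $X^{n}$ solve (\ref{sde}) with drift $b_{n}$, path by path. Then $X_{t}^{n}-B_{t}$ is bounded and continuous on $\Omega$. Inequality (\ref{cap}) also holds for the pair $X^{n},X^{k}$, and Proposition \ref{krylov} with $\theta_{t}=t$ gives
\[
\hE[J]\leq C(\Vert b_{n}-b\Vert+\Vert b_{k}-b\Vert).
\]
Taking limits in the same order as before, we get $\hE[\sup_{t}|X_{t}^{n}-X_{t}^{k}|^{2}]\rightarrow0$ as $n,k\rightarrow\infty$. By the Borel--Cantelli lemma, a subsequence converges uniformly q.s. Let $X$ be its coordinatewise upper limit. Then $X$ is continuous and adapted, $X_{t}\in\mathbb{L}_{G}^{2}$, and $X-B$ is q.s.\ $K$-Lipschitz. So Proposition \ref{krylov} applies to $X$ as well, and for $P\in\mathcal{P}$,
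\begin{align*}
E_{P}\int_{0}^{\tau_{R}}|b_{n}(X_{t}^{n})-b(X_{t})|dt\leq{} & C\Vert b_{n}-b_{k}\Vert+C\Vert b_{k}-b\Vert\\
& +E_{P}\int_{0}^{T}|b_{k}(X_{t}^{n})-b_{k}(X_{t})|dt.
\end{align*}
The right side tends to $0$ when $n\rightarrow\infty$ and then $k\rightarrow\infty$. Hence $X$ satisfies (\ref{sde}) up to each $\tau_{R}$, and so on $[0,T]$.
\end{proof}

\section{Separation of solutions by the volatility}

All processes in this section are scalar. Fix positive sequences $(n_{j})_{j\geq1}$ and $(g_{j})_{j\geq1}$ such that
\begin{equation}
n_{1}\geq1,\quad n_{j+1}\geq2n_{j},\quad c:=\sum_{j}\frac{g_{j}}{n_{j}}<\infty,\quad\sum_{j}\frac{1}{g_{j}}\log\frac{n_{j+1}}{n_{j}}<\infty.\label{seq}
\end{equation}
Our drift is
\begin{equation}
b_{0}(y)=\sum_{j}\frac{g_{j}}{n_{j}}\sin(n_{j}y).\label{b0}
\end{equation}
It is uniformly continuous and bounded by $c$.

\begin{lemma}
\label{l-mod}If the modulus $\rho$ violates (\ref{osgood}), the sequences in (\ref{seq}) can be chosen so that $|b_{0}(x)-b_{0}(y)|\leq\rho(|x-y|)$ for all $x,y$.
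\end{lemma}

\begin{proof}
The function $\rho(r)/r$ is continuous and nonincreasing. It is unbounded near $0$, since (\ref{osgood}) fails. Choose $r_{j}\in(0,1)$ with $\rho(r_{j})/r_{j}=2^{j}\rho(1)$. Then $r_{j+1}<r_{j}$, and even $r_{j+1}\leq r_{j}/2$ because $\rho$ is nondecreasing. Put
\[
n_{j}=2^{j}/r_{j},\qquad g_{j}=2^{j}\rho(1)/10.
\]
Then $n_{j+1}\geq4n_{j}$, so that $g_{j}/n_{j}$ is at least halved at each step. On $[r_{j+1},r_{j}]$ we have $\rho(r)\leq20g_{j}r$, whence
\[
\frac{1}{g_{j}}\log\frac{n_{j+1}}{n_{j}}\leq\frac{\log2}{g_{j}}+20\int_{r_{j+1}}^{r_{j}}\frac{dr}{\rho(r)}.
\]
Thus (\ref{seq}) holds. Note that $10g_{j}r\leq\rho(r)$ for $r\leq r_{j}$. If $r=|x-y|$ satisfies $1/n_{j+1}<r\leq1/n_{j}$, then
\[
|b_{0}(x)-b_{0}(y)|\leq r\sum_{i\leq j}g_{i}+2\sum_{i>j}\frac{g_{i}}{n_{i}}\leq2g_{j}r+\frac{4g_{j+1}}{n_{j+1}}\leq10g_{j}r\leq\rho(r).
\]
If $r>1/n_{1}$, the left side is at most $4g_{1}/n_{1}\leq\rho(1/n_{1})\leq\rho(r)$.
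\end{proof}

We recall the classical extremal solutions.

\begin{lemma}
\label{l-ext}For $x\in\R$ and a continuous path $w$ with $w_{0}=0$, the equation $X_{t}=x+\int_{0}^{t}b_{0}(X_{s})ds+w_{t}$ has a greatest solution $\overline{X}^{x}(w)$ and a least solution $\underline{X}^{x}(w)$. Their values at time $t$ are Borel functions of $(w_{s})_{s\leq t}$.
\end{lemma}

\begin{proof}
The Lipschitz functions $y\mapsto\sup_{u}\{b_{0}(u)-k|y-u|\}$ decrease uniformly to $b_{0}$ as $k\rightarrow\infty$. The solutions with these drifts are continuous nonanticipating functions of $w$. By comparison, they decrease in $k$ and dominate every solution with drift $b_{0}$. Their limit is a solution, hence the greatest one. The argument for the least solution is symmetric.
\end{proof}

Next we define the volatility. Let $m>0$ and $0<\varepsilon\leq1/2$. Take numbers $\varepsilon_{j}\in(0,\varepsilon]$ tending to $0$ such that
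\begin{equation}
t_{j}:=\sum_{i\geq j}\frac{8}{\varepsilon_{i}g_{i}}\log\frac{n_{i+1}}{n_{i}}<\infty,\qquad j\geq1.\label{tj}
\end{equation}
One possible choice is $\varepsilon_{j}=\varepsilon(s_{j}/s_{1})^{1/2}$, where $s_{j}=\sum_{i\geq j}g_{i}^{-1}\log(n_{i+1}/n_{i})$. Put $I_{0}=(t_{1},\infty)$ and $I_{j}=(t_{j+1},t_{j}]$ for $j\geq1$. Define
\[
\eta_{j}(t)=\mathbf{I}_{I_{j}}(t)\sin^{2}\Big(\pi\frac{t-t_{j+1}}{t_{j}-t_{j+1}}\Big),\qquad q(t,y)=1+\sum_{j\geq1}\varepsilon_{j}\eta_{j}(t)\cos(n_{j}y).
\]
At most one term of the sum is nonzero at any given time. So $|q-1|\leq\varepsilon$, and $q$ is continuous on $[0,\infty)\times\R$. Let $Y$ be an adapted process and $M$ a continuous martingale with $M_{0}=0$, on any filtered probability space, such that
\begin{equation}
Y_{t}=y+\int_{0}^{t}b_{0}(Y_{s})ds+M_{t},\qquad d\langle M\rangle_{t}=\frac{m}{q(t,Y_{t})}dt.\label{ref}
\end{equation}

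The reason for this choice is as follows. In the clock $\langle M\rangle$, the drift of a second solution $X$ is multiplied by $q(t,Y_{t})/m$. The product $\sin(n_{j}X)\cos(n_{j}Y)$ contains the term $\frac{1}{2}\sin(n_{j}(X-Y))$, on which the noise has no averaging effect. The next lemma removes all the other terms. For $z\neq0$ put
\[
F(y,z)=\frac{b_{0}(y+z)-b_{0}(y)}{z},\qquad\Lambda(t,y,z)=\frac{1}{2q(t,y)}\sum_{j\geq1}\varepsilon_{j}g_{j}\eta_{j}(t)\frac{\sin(n_{j}z)}{n_{j}z}.
\]

\begin{lemma}
\label{l-corr}There is a function $\chi(t,y,z)$, of class $C^{1}$ on $\{t>0\}$ and of class $C^{1,2}$ on $\{t>0,\ z\neq0\}$, such that
\begin{gather}
\partial_{y}^{2}\chi=q(\Lambda-F)\qquad\text{for }z\neq0,\label{cell}\\
|\chi|,\ |\partial_{y}\chi|,\ |\partial_{z}\chi|\leq3c,\qquad\int_{0}^{\infty}\sup_{y,z}|\partial_{t}\chi|\,dt\leq8c.\label{chib}
\end{gather}
\end{lemma}

\begin{proof}
For $i\geq1$ and $\nu\in\R$ let
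\[
\phi_{i,\nu}(y,z)=\int_{0}^{1}\cos(\nu y+un_{i}z)du=\frac{\sin(\nu y+n_{i}z)-\sin(\nu y)}{n_{i}z},
\]
the second form being valid for $z\neq0$. Then $|\phi_{i,\nu}|\leq1$, $|\partial_{y}\phi_{i,\nu}|\leq|\nu|$, $|\partial_{z}\phi_{i,\nu}|\leq n_{i}$ and $\partial_{y}^{2}\phi_{i,\nu}=-\nu^{2}\phi_{i,\nu}$. Moreover
\[
F=\sum_{i}g_{i}\phi_{i,n_{i}},\qquad F\cos(n_{j}y)=\frac{1}{2}\sum_{i}g_{i}(\phi_{i,n_{i}+n_{j}}+\phi_{i,n_{i}-n_{j}}).
\]
Define
\[
\chi_{0}=\sum_{i}\frac{g_{i}}{n_{i}^{2}}\phi_{i,n_{i}},\qquad\chi_{j}=\frac{1}{2}\sum_{i}\ \sum_{\nu=n_{i}\pm n_{j},\ \nu\neq0}\frac{g_{i}}{\nu^{2}}\phi_{i,\nu}\quad(j\geq1).
\]
Each frequency in $\chi_{j}$ satisfies $|\nu|\geq\max(n_{i},n_{j})/2$. So the series and their first derivatives converge uniformly, and
\[
|\chi_{0}|,\ |\partial_{y}\chi_{0}|,\ |\partial_{z}\chi_{0}|\leq c,\qquad|\chi_{j}|\leq4c/n_{j},\qquad|\partial_{y}\chi_{j}|,\ |\partial_{z}\chi_{j}|\leq4c.
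\]
By the second form of $\phi_{i,\nu}$, the second derivatives of the $i$-th terms are $O(g_{i}/n_{i})$, uniformly for $z$ away from $0$. Hence the series converge in $C^{2}$ there, and
\[
\partial_{y}^{2}\chi_{0}=-F,\qquad\partial_{y}^{2}\chi_{j}=-F\cos(n_{j}y)+\frac{g_{j}}{2}\,\frac{\sin(n_{j}z)}{n_{j}z}.
\]
The function $\chi=\chi_{0}+\sum_{j}\varepsilon_{j}\eta_{j}(t)\chi_{j}$ therefore satisfies (\ref{cell}). The bounds (\ref{chib}) follow from $\varepsilon_{j}\leq1/2$, $\int|\eta_{j}^{\prime}|dt=2$ and $\sum_{j}1/n_{j}\leq2$.
\end{proof}

Let $\zeta(t)=1/n_{j+1}$ for $t\in I_{j}$, $j\geq0$. This function is positive and nondecreasing on $(0,\infty)$.

\begin{proposition}
\label{p-sep}Let $(Y,M)$ satisfy (\ref{ref}). Let $X$ be an adapted process with $X_{t}=x+\int_{0}^{t}b_{0}(X_{s})ds+M_{t}$, where $x\neq y$. Then there is a random variable $\Xi\geq0$ such that, almost surely,
\[
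\operatorname{sgn}(x-y)\,(X_{t}-Y_{t})\geq\zeta(t)\exp(-\Xi)\qquad\text{for all }t\in(0,T],
\]
and $E[\Xi]\leq C_{0}$. The constant $C_{0}$ depends only on $c,m,T$, and not on $x-y$.
\end{proposition}

\begin{proof}
The process $Z=X-Y$ has $C^{1}$ paths. With $\chi$ and its derivatives evaluated along $(s,Y_{s},Z_{s})$, put, for $0<t\leq T$,
\begin{align*}
\frac{m}{2}H_{t}={} & -\chi(t,Y_{t},Z_{t})+\int_{0}^{t}\partial_{y}\chi\,dM_{s}\\
& +\int_{0}^{t}\big[\partial_{t}\chi+b_{0}(Y_{s})\partial_{y}\chi+(b_{0}(X_{s})-b_{0}(Y_{s}))\partial_{z}\chi\big]ds.
\end{align*}
Let $\Xi=2\sup_{0<t\leq T}|H_{t}|$. By (\ref{chib}), the bound $d\langle M\rangle_{t}\leq2m\,dt$ and Doob's inequality, $E[\Xi]\leq C_{0}$.

Let $\tau_{k}=\inf\{t\leq T:|Z_{t}|\leq1/k\}$, with $\inf\emptyset=\infty$. These stopping times increase to the first zero $\tau>0$ of $Z$. It\^{o}'s formula applies to $\chi(t,Y_{t},Z_{t})$ from any positive time up to $\tau_{k}$. By (\ref{cell}), its second order term is
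\[
\tfrac{1}{2}\partial_{y}^{2}\chi\,d\langle M\rangle_{t}=\tfrac{m}{2}(\Lambda-F)dt.
\]
Thus $dH_{t}=(F-\Lambda)dt$ before $\tau_{k}$. Since $d\log|Z_{t}|=F(Y_{t},Z_{t})dt$, letting $k\rightarrow\infty$ we find that almost surely
\begin{equation}
\log|Z_{t}|\geq\log|Z_{s}|+\int_{s}^{t}\Lambda(u,Y_{u},Z_{u})du-\Xi\label{log}
\end{equation}
for all $0<s\leq t\leq T$ with $t<\tau$. The rest of the argument is pathwise.

If $u\in I_{k}$ with $k\geq1$ and $0<n_{k}|Z_{u}|\leq1$, then $q\leq3/2$ and $\sin1>3/4$ give $\Lambda\geq\frac{1}{4}\varepsilon_{k}g_{k}\eta_{k}(u)$. By (\ref{tj}),
\begin{equation}
\int_{I_{k}}\frac{1}{4}\varepsilon_{k}g_{k}\eta_{k}(u)du=\frac{1}{8}\varepsilon_{k}g_{k}(t_{k}-t_{k+1})=\log\frac{n_{k+1}}{n_{k}}.\label{gain}
\end{equation}
On $I_{0}$ we have $\Lambda=0$.

Fix $t\in(0,T]$ with $t<\tau$, say $t\in I_{j}$. Consider the set of $u\in(0,t]$ such that $u\in I_{i}$ and $n_{i}|Z_{u}|\geq1$ for some $i\geq1$. It contains all small $u$, because $Z_{0}\neq0$. It has a largest element $s$, because $Z$ is continuous and the intervals $I_{i}$ are open on the left and closed on the right. Let $s\in I_{i}$, so that $i\geq j$. The lower bound on $\Lambda$ holds throughout $(s,t]$, and this interval contains $I_{k}$ for $j<k<i$. By (\ref{log}) and (\ref{gain}),
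\[
\log|Z_{t}|\geq-\log n_{i}+\sum_{j<k<i}\log\frac{n_{k+1}}{n_{k}}-\Xi\geq-\log n_{j+1}-\Xi.
\]
So $|Z_{t}|\geq\zeta(t)\exp(-\Xi)$ before $\tau$. By continuity, $Z$ has no zero in $[0,T]$ and keeps its initial sign.
\end{proof}

\begin{corollary}
\label{c-two}If $(Y,M)$ satisfies (\ref{ref}), then almost surely
\[
\underline{X}_{t}^{y}(M)<Y_{t}<\overline{X}_{t}^{y}(M)\qquad\text{for all }t\in(0,T].
\]
\end{corollary}

\begin{proof}
Apply Proposition \ref{p-sep} to the adapted process $X^{k}=\overline{X}^{y+1/k}(M)$, and call the resulting variable $\Xi_{k}$. By Fatou's lemma, $\liminf_{k}\Xi_{k}<\infty$ almost surely. For such an outcome, the Arzel\`{a}--Ascoli theorem gives a subsequence along which $\Xi_{k}$ is bounded and $X^{k}$ converges uniformly. The limit is a solution from $y$ which exceeds $Y$ at all positive times. It is at most $\overline{X}^{y}(M)$. The other inequality is symmetric.
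\end{proof}

\section{The sharp criteria}

We return to dimension $d$. If $G$ is nonlinear, there are $\gamma_{0},\gamma_{1}\in\Gamma$ and a unit vector $\e$ such that
\begin{equation}
\e\cdot\gamma_{0}\e<\e\cdot\gamma_{1}\e.\label{dir}
\end{equation}

\begin{proposition}
\label{p-neg}Assume (\ref{seq}) and (\ref{dir}), and let $b(x)=b_{0}(\e\cdot x)\e$. Then, for every $x\in\R^{d}$:

\begin{enumerate}
\item[(a)] there are two solutions of (\ref{sde}) and a measure $P\in\mathcal{P}$ under which, almost surely, they differ at every $t\in(0,T]$;

\item[(b)] if $X$ is any solution and $t\in(0,T]$, then $X_{t}\notin\mathbb{L}_{G}^{1}$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $v$ in the interval $[\e\cdot\gamma_{0}\e,\e\cdot\gamma_{1}\e]$, let $\gamma(v)\in\Gamma$ be the point of the segment from $\gamma_{0}$ to $\gamma_{1}$ with $\e\cdot\gamma(v)\e=v$. Let $m$ be the midpoint of the interval. Take $\varepsilon$ so small that $m/q$ stays in the interval, and consider the classical equation
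\[
d\mathbf{Y}_{t}=b(\mathbf{Y}_{t})dt+\gamma\Big(\frac{m}{q(t,\e\cdot\mathbf{Y}_{t})}\Big)^{1/2}dW_{t},\qquad\mathbf{Y}_{0}=y\in\R^{d}.
\]
Its coefficients are bounded and continuous, and it is uniformly elliptic. By Stroock and Varadhan \cite[Theorems 7.2.1 and 11.1.4]{SV}, it has a weak solution $\mathbf{Y}^{y}$, whose law is unique and weakly continuous in $y$. The process
\[
\mathbf{M}^{y}=\mathbf{Y}^{y}-y-\int_{0}^{\cdot}b(\mathbf{Y}_{s}^{y})ds
\]
is a $\Gamma$-martingale and a continuous function of the path $\mathbf{Y}^{y}$. So its law $P^{y}$ belongs to $\mathcal{P}$ and is weakly continuous in $y$. The pair $(\e\cdot\mathbf{Y}^{y},\e\cdot\mathbf{M}^{y})$ satisfies (\ref{ref}) with initial point $\e\cdot y$.

(a) Take the component of $X$ orthogonal to $\e$ equal to that of $x+B$. Take $\e\cdot X$ equal to $\overline{X}^{\e\cdot x}(\e\cdot B)$ or to $\underline{X}^{\e\cdot x}(\e\cdot B)$. By Lemma \ref{l-ext} this defines two solutions. By Corollary \ref{c-two} they differ at all positive times, $P^{x}$-a.s.

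(b) Since $P^{y}\in\mathcal{P}$, the process $X(\mathbf{M}^{y})$ is an adapted solution from $x$ with noise $\mathbf{M}^{y}$. Put
\[
\Psi(y)=E[\e\cdot(X_{t}(\mathbf{M}^{y})-\mathbf{Y}_{t}^{y})]=E_{P^{y}}[\e\cdot X_{t}]-\e\cdot y-E\int_{0}^{t}b_{0}(\e\cdot\mathbf{Y}_{s}^{y})ds.
\]
Proposition \ref{p-sep} and Jensen's inequality give, for all $h>0$,
\[
\Psi(x-h\e)\geq\zeta(t)\exp(-C_{0}),\qquad\Psi(x+h\e)\leq-\zeta(t)\exp(-C_{0}).
\]
So $\Psi$ is discontinuous at $x$. Suppose that $X_{t}\in\mathbb{L}_{G}^{1}$. Approximating $X_{t}$ by bounded continuous functions, we see that $P\mapsto E_{P}[\e\cdot X_{t}]$ is a uniform limit of weakly continuous functions on $\mathcal{P}$. Then $\Psi$ is continuous, a contradiction.
\end{proof}

\begin{theorem}
\label{t-main}Let $G$ be nonlinear, let $d\leq p\leq\infty$ and let $\rho$ be a modulus. The following are equivalent:

\begin{enumerate}
\item[(i)] $\rho$ satisfies Osgood's condition (\ref{osgood});

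\item[(ii)] for every $b\in\mathcal{D}_{p}(\rho)$ and every $x$, (\ref{sde}) has at most one solution;

\item[(iii)] for every $b\in\mathcal{D}_{p}(\rho)$ and every $x$, (\ref{sde}) has a quasi-continuous solution.
\end{enumerate}

If (i) fails, there is a bounded $b$ with $|b(x)-b(y)|\leq\rho(|x-y|)$ for which both uniqueness and quasi-continuous existence fail from every initial point.
\end{theorem}

\begin{proof}
By Theorem \ref{t-pos}, (i) implies (ii) and (iii). The last assertion follows from Lemma \ref{l-mod} and Proposition \ref{p-neg}. Such a drift belongs to every $\mathcal{D}_{p}(\rho)$, which gives the converse implications.
\end{proof}

The volatility $m/q(t,Y_{t})$ in this counterexample is continuous in time. We now determine how much time regularity restores uniqueness. We work on one filtered probability space with the usual conditions. We write $C^{\alpha}$ for the space of bounded $\alpha$-H\"{o}lder functions, with its usual norm.

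\begin{lemma}
\label{l-zv}Let $0<\alpha<1$ and $b\in C^{\alpha}(\R^{d};\R^{d})$. Let $a$ be an adapted process of symmetric matrices such that, for a constant $N$,
\begin{equation}
N^{-1}I\leq a_{t}\leq NI,\qquad|a_{t}-a_{s}|\leq N|t-s|^{(1-\alpha)/2}\label{aN}
\end{equation}
on $[0,T]$. Then there are continuous adapted $\R^{d}$-valued random fields $U_{t}(x)$ and $Q_{t}(x)$, and a constant $C$, with the following properties. First,
\begin{gather*}
|\nabla U|\leq1/2,\qquad|\nabla^{2}U|\leq C,\qquad|Q|\leq C,\\
|Q_{t}(x)-Q_{t}(y)|\leq C|x-y|\log(2+|x-y|^{-1}).
\end{gather*}
Second, let $\tau\leq T$ be a stopping time, and let $M$ be a continuous local martingale with $d\langle M\rangle_{t}=a_{t}dt$ on $[0,\tau]$. If $dX_{t}=v_{t}dt+dM_{t}$ with $v$ bounded and progressive, then on $[0,\tau]$
\begin{equation}
d\big(X_{t}+U_{t}(X_{t})\big)=Q_{t}(X_{t})dt+\big(I+\nabla U_{t}(X_{t})\big)\big[(v_{t}-b(X_{t}))dt+dM_{t}\big].\label{zv}
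\end{equation}
\end{lemma}

We postpone the construction of $U$ and $Q$ to the appendix.

\begin{theorem}
\label{t-holder}Let $\alpha,\beta\in(0,1)$, fix $x$, and consider
\begin{equation}
X_{t}=x+\int_{0}^{t}b(X_{s})ds+M_{t},\qquad0\leq t\leq T.\label{sdeM}
\end{equation}
Here $M$ is a continuous local martingale with $M_{0}=0$ and $d\langle M\rangle_{t}=a_{t}dt$, and $a$ is an adapted process of positive definite matrices with $\beta$-H\"{o}lder paths.

\begin{enumerate}
\item[(a)] If $\alpha+2\beta\geq1$, then for every such $M$ and every $b\in C^{\alpha}(\R^{d};\R^{d})$, equation (\ref{sdeM}) has a unique adapted solution. It is adapted to the completed filtration of $M$.

\item[(b)] Let $\alpha+2\beta<1$, $d=1$ and $b(y)=\sum_{j\geq1}2^{-j\alpha}\sin(2^{j}y)$. Let $W$ be a Brownian motion and $0<\varepsilon\leq1/2$. There is such a process $a$, adapted to the filtration of $W$ and with $|a-1|\leq2\varepsilon$, for which (\ref{sdeM}) with $M=\int a^{1/2}dW$ has two adapted solutions. Almost surely they differ at every $t\in(0,T]$.
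\end{enumerate}
\end{theorem}

\begin{proof}
(a) The paths of $a$ are H\"{o}lder of order $(1-\alpha)/2\leq\beta$. Let $\tau_{N}$ be the infimum of the times $t$ such that (\ref{aN}) fails on $[0,t]$, and $\tau_{N}=T$ if there is none. These are stopping times, and $P(\tau_{N}=T)\rightarrow1$. Apply Lemma \ref{l-zv} to the process equal to $a_{\cdot\wedge\tau_{N}}$ on $\{\tau_{N}>0\}$ and to $I$ elsewhere.

Let $X^{i}=x+\int_{0}^{\cdot}v_{s}^{i}ds+M$ for $i=1,2$, with $v^{i}$ bounded and progressive, and put
\[
\Theta_{t}=X_{t}^{1}+U_{t}(X_{t}^{1})-X_{t}^{2}-U_{t}(X_{t}^{2}).
\]
Then $\frac{1}{2}|X^{1}-X^{2}|\leq|\Theta|\leq\frac{3}{2}|X^{1}-X^{2}|$, and in particular $\Theta$ is bounded. By (\ref{zv}), the integrand of its martingale part on $[0,\tau_{N}]$ is bounded by $C|\Theta|$. The function $\kappa(u)=u\log(2+1/u)$ is concave and increasing, and
\[
|\Theta_{t}|^{2}+|\Theta_{t}|\,|Q_{t}(X_{t}^{1})-Q_{t}(X_{t}^{2})|\leq C\kappa(|\Theta_{t}|^{2}).
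\]
By It\^{o}'s formula and Jensen's inequality, $w(t)=E|\Theta_{t\wedge\tau_{N}}|^{2}$ satisfies
\[
w(t)\leq\delta+C\int_{0}^{t}\kappa(w(s))ds,\qquad\delta=C\sum_{i=1}^{2}E\int_{0}^{T}|v_{s}^{i}-b(X_{s}^{i})|^{2}ds.
\]
Since $\int_{0}^{1}du/\kappa(u)=\infty$, Bihari's inequality shows that $w=0$ if $\delta=0$, and that $\sup_{t}w(t)\rightarrow0$ as $\delta\rightarrow0$. The first fact gives uniqueness, on letting $N\rightarrow\infty$.

For existence, define $X_{t}^{n}=x+\int_{0}^{t}b(X_{(s-1/n)^{+}}^{n})ds+M_{t}$ step by step. These processes are adapted to the filtration of $M$, and the paths $X^{n}-M$ have a common Lipschitz constant. So the errors $b(X_{(s-1/n)^{+}}^{n})-b(X_{s}^{n})$ are bounded and tend to $0$. By the second fact, $(X_{t}^{n})_{n}$ is Cauchy in probability for each $t$. By the Lipschitz bound, $X^{n}$ converges uniformly in probability, and the limit solves (\ref{sdeM}).

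(b) Choose $\mu$ with $2\beta<\mu<1-\alpha$. In Section 4 take
\[
n_{j}=2^{j},\qquad g_{j}=2^{j(1-\alpha)},\qquad\varepsilon_{j}=\varepsilon2^{-j\mu},\qquad m=1.
\]
Then (\ref{seq}) and (\ref{tj}) hold, $b_{0}=b$, and $t_{j}-t_{j+1}\geq4^{-j}$. Hence the increment of the $j$-th term of $q$ between $(s,y)$ and $(t,y^{\prime})$ is at most
\[
C2^{-j\mu}\min\{1,\ 4^{j}|t-s|+2^{j}|y-y^{\prime}|\}\leq C(|t-s|^{\mu/2}+|y-y^{\prime}|^{\mu}).
\]
At most two terms contribute to an increment of $q$, so $q$ satisfies a bound of the same form. Consider
\[
dY_{t}=b(Y_{t})dt+q(t,Y_{t})^{-1/2}dW_{t},\qquad Y_{0}=x.
\]
Weak existence and uniqueness in law hold by \cite{SV}. For each $s>0$ the diffusion coefficient is Lipschitz in $y$, uniformly on $[s,T]$. So the local time at $0$ of the difference of two solutions is constant on $[s,T]$. By continuity it vanishes. Uniqueness in law and the vanishing of this local time imply pathwise uniqueness \cite[Chapter IX, Proposition 3.2]{RY}. By the Yamada--Watanabe theorem, there is a solution $Y$ adapted to the filtration of $W$.

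The paths of $Y$ are H\"{o}lder of every order below $1/2$. Therefore $a_{t}=1/q(t,Y_{t})$ is H\"{o}lder of every order below $\mu/2$, including $\beta$, and $|a-1|\leq2\varepsilon$. The pair $(Y,M)$ satisfies (\ref{ref}). Lemma \ref{l-ext} and Corollary \ref{c-two} provide the two solutions.
\end{proof}

Part (b) extends to any dimension by adding independent Brownian coordinates without drift.

\begin{example}
Let $d=1$ and $\Gamma=[\underline{\sigma}^{2},\overline{\sigma}^{2}]$ with $0<\underline{\sigma}<\overline{\sigma}$. A bounded drift of locally bounded variation belongs to $\mathcal{D}_{1}(\rho)$ with $\rho(r)=r$. So (\ref{sde}) is well posed for $b(x)=\operatorname{sgn}(x)$ and for $b(x)=|x|^{1/2}\wedge1$, although uniqueness fails for both without noise. On the other hand, for every $\alpha\in(0,1)$ the equation
\[
dX_{t}=\sum_{j\geq1}2^{-j\alpha}\sin(2^{j}X_{t})\,dt+dB_{t},\qquad X_{0}=x,
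\]
has at least two solutions in $M_{\ast}^{2}(0,T)$ and none in $M_{G}^{2}(0,T)$, however close $\underline{\sigma}$ is to $\overline{\sigma}$.
\end{example}

\section{Appendix: Proof of Lemma \ref{l-zv}}

We perform Zvonkin's transformation one frequency at a time. At frequency $2^{k}$, the volatility is replaced by its average over the preceding interval of length $4^{-k}$. The construction is pathwise, and the constants depend only on $d,\alpha,N$ and $\Vert b\Vert_{C^{\alpha}}$.

Let $\Delta_{k}$, $k\geq1$, be the Littlewood--Paley operators. They have multipliers $\varphi(2^{-k}\xi)$, where $\varphi$ is smooth, radial and supported in an annulus, and $S_{k_{0}}=I-\sum_{k>k_{0}}\Delta_{k}$ is convolution with a Schwartz function. For $0\leq l\leq3$ we have the standard bounds
\begin{equation}
\Vert\nabla^{l}\Delta_{k}f\Vert_{\infty}\leq C2^{kl}\min\{\Vert f\Vert_{\infty},\ 2^{-k\alpha}\Vert f\Vert_{C^{\alpha}}\}.\label{lp}
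\end{equation}
Take a radial $\tilde{\varphi}\in C_{c}^{\infty}(\R^{d}\setminus\{0\})$ equal to $1$ on the support of $\varphi$. For $N^{-1}I\leq\gamma\leq NI$, let $T_{k}^{\gamma}$ be the operator with multiplier $-2\tilde{\varphi}(2^{-k}\xi)/(\xi\cdot\gamma\xi)$. Then
\[
\tfrac{1}{2}\gamma:\nabla^{2}T_{k}^{\gamma}\Delta_{k}=\Delta_{k}.
\]
By scaling, $T_{k}^{\gamma}$ and its first derivatives in $\gamma$ are convolutions with kernels of $L^{1}$ norm at most $C4^{-k}$.

Let $\mathcal{X}$ be the Banach space of functions $f:[0,T]\times\R^{d}\rightarrow\R^{d}$ with
\[
\Vert f\Vert_{\mathcal{X}}=\sup_{t}\Vert f_{t}\Vert_{C^{\alpha}}+\sup_{s\neq t}\frac{\Vert f_{t}-f_{s}\Vert_{\infty}}{|t-s|^{1/2}}<\infty.
\]
We use the same norm for matrix-valued functions. A function $g$ of time is extended to $t<0$ by its value at $0$, and we put
\[
g_{t}^{(k)}=4^{k}\int_{t-4^{-k}}^{t}g_{s}ds,\qquad\text{so that}\quad\partial_{t}g_{t}^{(k)}=4^{k}(g_{t}-g_{t-4^{-k}}).
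\]

\begin{lemma}
\label{l-block}For $f\in\mathcal{X}$ define
\[
u_{t}^{k}=T_{k}^{a_{t}^{(k)}}\Delta_{k}f_{t}^{(k)},\qquad Q^{k}=\partial_{t}u^{k}+\tfrac{1}{2}a:\nabla^{2}u^{k}-\Delta_{k}f.
\]
Then
\begin{align}
\Vert\nabla^{l}u^{k}\Vert_{\infty} & \leq C2^{k(l-2-\alpha)}\Vert f\Vert_{\mathcal{X}},\qquad0\leq l\leq3,\label{u1}\\
\Vert\nabla^{l}\partial_{t}u^{k}\Vert_{\infty}+\Vert\nabla^{l}Q^{k}\Vert_{\infty} & \leq C2^{k(l-1)}\Vert f\Vert_{\mathcal{X}},\qquad l=0,1,\label{u2}\\
\Vert\nabla u^{k}\Vert_{\mathcal{X}} & \leq C2^{-k/2}\Vert f\Vert_{\mathcal{X}}.\label{u3}
\end{align}
\end{lemma}

\begin{proof}
Assume $\Vert f\Vert_{\mathcal{X}}=1$. Averaging preserves the bounds $N^{-1}I\leq a\leq NI$ and $\Vert f_{t}\Vert_{C^{\alpha}}\leq1$, so (\ref{u1}) follows from (\ref{lp}). By (\ref{aN}) and the definition of the norm,
\begin{align*}
|a-a^{(k)}|+4^{-k}|\partial_{t}a^{(k)}| & \leq C2^{-k(1-\alpha)},\\
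\Vert f-f^{(k)}\Vert_{\infty}+4^{-k}\Vert\partial_{t}f^{(k)}\Vert_{\infty} & \leq C2^{-k}.
\end{align*}
The time derivative of $u^{k}$ falls either on $a^{(k)}$ or on $f^{(k)}$. Hence
\[
\Vert\nabla^{l}\partial_{t}u^{k}\Vert_{\infty}\leq C2^{kl}\big(2^{-k(1-\alpha)}2^{-k\alpha}+2^{-k}\big)\leq C2^{k(l-1)}.
\]
Furthermore
\[
Q^{k}=\partial_{t}u^{k}+\tfrac{1}{2}(a-a^{(k)}):\nabla^{2}u^{k}+\Delta_{k}(f^{(k)}-f),
\]
and the last two terms obey the same bound, by (\ref{u1}) and (\ref{lp}). This proves (\ref{u2}). Interpolating (\ref{u1}) between $l=1$ and $l=2$ gives $\Vert\nabla u_{t}^{k}\Vert_{C^{\alpha}}\leq C2^{-k}$. Finally, (\ref{u1}) and (\ref{u2}) give
\[
\Vert\nabla u_{t}^{k}-\nabla u_{s}^{k}\Vert_{\infty}\leq C\min\{|t-s|,2^{-k}\}\leq C2^{-k/2}|t-s|^{1/2},
\]
and (\ref{u3}) follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l-zv}]
For $f\in\mathcal{X}$ let $\mathcal{U}f=\sum_{k>k_{0}}u^{k}$. By (\ref{u3}),
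\[
\Vert\nabla\mathcal{U}f\Vert_{\mathcal{X}}\leq C2^{-k_{0}/2}\Vert f\Vert_{\mathcal{X}}.
\]
Multiplication by $b$ is bounded for this norm. So, for large $k_{0}$, the linear map $f\mapsto(\nabla\mathcal{U}f)b$ has norm at most $1/2$ on $\mathcal{X}$. Its Neumann series solves
\[
f=-b-(\nabla\mathcal{U}f)b,\qquad\Vert f\Vert_{\mathcal{X}}\leq2\Vert b\Vert_{C^{\alpha}}.
\]
Put $U=\mathcal{U}f$, and fix a deterministic $k_{0}$ so large that also $|\nabla U|\leq1/2$. At time $t$, each term of the Neumann series is a measurable function of $(a_{s})_{s\leq t}$. Hence $f$, the fields $u^{k}$ and $U$ are adapted. By (\ref{u1}) and (\ref{u2}), the series for $U$, $\partial_{t}U$, $\nabla U$ and $\nabla^{2}U$ converge uniformly, and $|\nabla^{2}U|\leq C$.

Let $Q=-S_{k_{0}}f+\sum_{k>k_{0}}Q^{k}$. Summing the definition of $Q^{k}$ over $k>k_{0}$ gives
\begin{equation}
\partial_{t}U+\tfrac{1}{2}a:\nabla^{2}U=f+Q=-(I+\nabla U)b+Q.\label{pde}
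\end{equation}
By (\ref{u2}), $Q$ is bounded, and with $r=|x-y|$,
\[
|Q_{t}(x)-Q_{t}(y)|\leq Cr+C\sum_{k}\min\{r,2^{-k}\}\leq Cr\log(2+1/r).
\]
Each $u^{k}$ is an adapted field which is $C^{1}$ in time, and $u^{k}$ and $\partial_{t}u^{k}$ are smooth in space. The It\^{o}--Wentzell formula for a field without martingale part gives, on $[0,\tau]$,
\[
du_{t}^{k}(X_{t})=\big(\partial_{t}u_{t}^{k}+\tfrac{1}{2}a_{t}:\nabla^{2}u_{t}^{k}\big)(X_{t})dt+\nabla u_{t}^{k}(X_{t})dX_{t}.
\]
By uniform convergence we may sum over $k>k_{0}$. Adding $dX_{t}$ and using (\ref{pde}), we obtain (\ref{zv}).
\end{proof}

\end{document}
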